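\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand\E{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\hE{\hat{\mathbb{E}}}
\newcommand\hP{\hat{\mathbb{P}}}
\newcommand\bR{\mathbb{R}}
\newcommand\bX{\mathbb{X}}
\newcommand\bH{\mathbb{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cG{\mathcal{G}}
\newcommand\cF{\mathcal{F}}
\newcommand\ff{\mathbf{f}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

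\begin{document}

\title[Admissible weights for SPDEs with gradient noise]
{Admissible weights for stochastic parabolic equations with gradient noise on polyhedra and on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights for which a second order stochastic parabolic equation with variable coefficients, gradient noise and zero Dirichlet boundary condition is well posed in weighted $L_p$-Sobolev spaces, $p\ge2$. The underlying open set is arbitrary, the size of the noise is limited only by stochastic parabolicity, and the weight only has to be essentially constant on Whitney balls. The criterion consists of two inequalities for non-random functions, one for the Green operator and one for the $p$-th moment of the solution without forcing. On Lipschitz polyhedra of any dimension we deduce the exact range of weights that carry a separate power of the distance to every face. On polygons this contains the theorem of Cioica-Licht, Kim and Lee on the stochastic heat equation. It also identifies, in terms of the maximal interior angle, the weights that are admissible for every gradient noise.
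\end{abstract}

\maketitle

\section{Introduction}

This article contributes to the weighted $L_p$-theory of stochastic partial differential equations (SPDEs) on domains with corners that was begun in \cite{CKLL,CKL}. That theory accounts for two kinds of singular behavior: the blow-up of derivatives at the boundary, which is caused by the noise, and the singularities caused by the corners. If the noise acts on the gradient of the solution, a third effect appears. The solution is then transported along Brownian paths, so that its decay at the boundary is random and different moments decay at different rates.

Let $\cO\subset\bR^2$ be a polygon with maximal interior angle $\kappa_0$, and let $\rho$ and $\tilde\rho$ be the distances to the boundary and to the set of vertices. Cioica-Licht, Kim and Lee \cite[Theorems~5.4 and~5.6]{CKL} proved existence, uniqueness and higher order regularity for the stochastic heat equation with respect to the weight
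\begin{equation}\label{eq:mixed}
W=\tilde\rho^{\,\theta-2}(\rho/\tilde\rho)^{\Theta-2}
\end{equation}
for $\Theta=2$ and $p(1-\pi/\kappa_0)<\theta<p(1+\pi/\kappa_0)$. The range $1<\Theta<p+1$ was reached in \cite{C} for angular domains and in \cite{KLS} for polygons. The latter work also treats smooth cones and random leading coefficients; see \cite{CLW} for the functional calculus on cones. None of these articles allows gradient noise.

Our goal is to remove the restrictions on the domain, on the form of the weight and on the noise at the same time, and to obtain conditions that are necessary as well as sufficient. On an open set $\cO\subsetneq\bR^d$ we consider
\begin{equation}\label{eq:main}
du=(Lu+f^0+f^i_{x^i})\,dt+(\sigma^{ik}(x)u_{x^i}+g^k)\,dw^k_t,\qquad Lu:=(a^{ij}(x)u_{x^j})_{x^i},
\end{equation}
with zero initial and boundary values, under the stochastic parabolicity condition $2a-\sigma\sigma^*\ge\delta_0I$. Roughly, a weight $W$ is \emph{admissible} if this problem is uniquely solvable and
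\[
\E\int_0^T\!\!\int_\cO\big(|\rho^{-1}u|^p+|u_x|^p\big)W\,dx\,dt
\le N\,\E\int_0^T\!\!\int_\cO\Big(|\rho f^0|^p+\sum_i|f^i|^p+|g|_{\ell_2}^p\Big)W\,dx\,dt .
\]

Our first main result, Theorem~\ref{thm:general}, holds on every open set and for every weight that is essentially constant on Whitney balls. Let $G$ be the Green operator of $L$, and let $u_\phi$ be the solution with a non-random initial value $\phi$ and no forcing. Then $W$ is admissible, with $N$ independent of $T$, if and only if for all $\phi\ge0$
\begin{align*}
\int_\cO|\rho^{-1}G\phi|^pW\,dx&\le N\int_\cO|\rho\phi|^pW\,dx,\\
\E\int_0^\infty\!\!\int_\cO|\rho^{-1}u_\phi|^pW\,dx\,dt&\le N\int_\cO\phi^p\rho^{2-p}W\,dx .
\end{align*}
Neither inequality can be omitted. Estimates for derivatives of all orders follow (Corollary~\ref{cor:high}).

Our second main result, Theorem~\ref{thm:poly}, evaluates the criterion on bounded Lipschitz polyhedra in $\bR^d$, convex or not. Suppose that the weight is homogeneous of degree $\theta_F-n_F$ transversally to each face $F$, where $n_F$ is the codimension of $F$. Then it is admissible if and only if, on every face,
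\begin{equation}\label{eq:range:intro}
p(1-\lambda_p)<\theta_F<p\Big(n_F-1+\min\Big\{\lambda_1,\ \lambda_p+2-\frac2p\Big\}\Big).
\end{equation}
Here $\lambda_1$ is the usual singular exponent of the tangent cone at $F$. The number $\lambda_p\le\lambda_1$ is the decay exponent in $L_p(\Omega)$ of the conditional probability, given the noise, that a particle stays in this cone. For integer $p$ it is given by a Dirichlet eigenvalue on a sphere. For the Laplacian on a polygon and $\sigma=0$ we recover the theorem of \cite{CKL}, with a constant independent of $T$. Moreover, the weight \eqref{eq:mixed} is admissible for \emph{every} gradient noise exactly if
\begin{equation}\label{eq:universal}
p\le\Theta<p+1,\qquad p-\frac\pi{\kappa_0}\le\theta<p\Big(1+\frac\pi{\kappa_0}\Big),\qquad\theta\le3p-2+\frac\pi{\kappa_0};
\end{equation}
see Corollary~\ref{cor:polygon}.

The key estimate is Theorem~\ref{thm:key}. With gradient noise the fundamental solution is random, so the stochastic convolution used in \cite{CKLL,C,KLS} is not an It\^o integral. We estimate instead how the forcing at a given time interacts with the solution at that time under the future evolution. Both are majorized by one superharmonic function. For such a function the required bound follows from It\^o's formula at a fixed point $x$ and H\"older's inequality.

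For equations with gradient noise, sufficient ranges of powers of $\rho$ are known on half spaces \cite{KL} and on $C^1$ domains \cite{Kim04}. Ledger \cite{Led} found the sharp weighted $L_2$-regularity on the half-line by means of two correlated Brownian motions in a wedge. The exponents $\lambda_p$ extend this idea. Conditional survival probabilities on the half-line are studied in \cite{MM}, and boundary H\"older continuity in \cite{Ger}. On bounded domains with a Hardy inequality, Kim \cite{Kim14} treats the weights $\rho^{p-2+\eps}$ for $|\eps|$ below an unspecified bound. In the deterministic case Seo \cite{Seo} gives sufficient conditions in terms of superharmonic functions, and our weights are his Harnack functions.

We work within Krylov's analytic approach \cite{Kry99} and combine it with stochastic characteristics \cite{Kun,Roz}. Our superharmonic majorants are strong barriers in the sense of Ancona \cite{Anc}, and we construct them by the iteration of Rubio de Francia \cite{RdF}. Two limitations should be noted. The coefficients $a^{ij}$ do not depend on $(\omega,t)$, so that part of \cite{KLS} is not covered. Also, we have closed formulas for $\lambda_p$ only in special cases.

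Section~\ref{sec:general} contains the criterion on arbitrary open sets. It rests on Theorem~\ref{thm:key} and Lemma~\ref{lem:local}, which are proved in Sections~\ref{sec:key} and~\ref{sec:local}. Polygons and polyhedra are the subject of Section~\ref{sec:poly}.

\medskip
\noindent\textbf{Notation.}
We fix $d\ge2$ and $p\in[2,\infty)$, and put $p'=p/(p-1)$. The $w^k$, $k\ge1$, are independent Wiener processes relative to a complete filtration $(\cF_t)$ on $(\Omega,\cF,\bP)$, and $T\in(0,\infty)$. Repeated coordinate and noise indices are summed. We write $\rho=\dist(\cdot,\partial\cO)$ and $(\phi,\varphi)=\int\phi\varphi\,dx$, and $\|\cdot\|_q$ is the norm of $L_q(\Omega)$. The letters $N$ and $c$ stand for positive constants that may change from line to line, and $A\sim B$ means $cB\le A\le NB$.

\section{The equation on arbitrary open sets}\label{sec:general}

In this section $\cO\subsetneq\bR^d$ is any non-empty open set. The following is assumed throughout the article.

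\begin{assumption}\label{ass}
The coefficients $a^{ij}=a^{ji}$ and $\sigma^{ik}$ are non-random smooth functions on $\cO$, and $\sigma^{ik}=0$ for all but finitely many $k$. There are constants $\delta_0>0$ and $K_n$ with
\[
2a-\sigma\sigma^*\ge\delta_0I,\qquad\rho^n(|D^na|+|D^n\sigma|)\le K_n,\quad n=0,1,\dots
\]
The weight $W\colon\cO\to(0,\infty)$ is a Borel function, and there is $K$ such that $K^{-1}W(x)\le W(y)\le KW(x)$ whenever $|x-y|\le\rho(x)/2$.
\end{assumption}

For $s\in\bR$ and $n=0,1,\dots$ we define the space $X^n_s$ by the norm
\[
\|u\|^p_{X^n_s}=\sum_{|\alpha|\le n}\int_\cO|\rho^{s+|\alpha|}D^\alpha u|^p\,W\,dx .
\]
We write $\bX^n_s=\bX^n_s(T)$ for the predictable processes in $L_p(\Omega\times(0,T];X^n_s)$. The same symbols are used for $\ell_2$-valued functions, and the index $n=0$ is omitted. The data $\ff=(f^0,(f^i),g)$ are measured by
\[
[\ff]_m=\|f^0\|_{\bX^{(m-1)\vee0}_1}+\sum_i\|f^i\|_{\bX^m_0}+\|g\|_{\bX^m_0}.
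\]

We fix a Whitney cover of $\cO$ by balls $B_j$ with centers $x_j$ and radii $r_j=\rho(x_j)/8$, such that the balls $4B_j$ have bounded overlap. We also fix a partition of unity $\zeta_j\in C_c^\infty(B_j)$ and functions $\eta_j\in C^\infty_c(2B_j)$ with $\one_{B_j}\le\eta_j\le1$. Their derivatives of order $n$ are bounded by $N(n)r_j^{-n}$. Then $\psi:=\sum_jr_j\zeta_j$ satisfies $\psi\sim\rho$ and $|D^n\psi|\le N\rho^{1-n}$.

A process is \emph{elementary} if it is a finite sum of products of a bounded real predictable process and a function from $C_c^\infty(\cO)$. By truncation with $\sum_{j\le l}\zeta_j$ and mollification, elementary processes are dense in $\bX^n_s$.

For $\nu\ge0$ we denote by $(E_\nu)$ Equation~\eqref{eq:main} with $L-\nu\psi^{-2}$ in place of $L$.

\begin{defn}
A solution of $(E_\nu)$ with data $\ff$ is a process $u\in\bX_{-1}(T)$ such that, for every $\varphi\in C_c^\infty(\cO)$ and almost all $(\omega,t)$,
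\begin{equation}\label{eq:weak}
\begin{aligned}
(u(t),\varphi)={}&\int_0^t\big[(u,L\varphi-\nu\psi^{-2}\varphi)+(f^0,\varphi)-(f^i,\varphi_{x^i})\big]ds\\
&+\int_0^t\big[(g^k,\varphi)-(u,(\sigma^{ik}\varphi)_{x^i})\big]dw^k_s .
\end{aligned}
\end{equation}
\end{defn}

The right hand side provides a version of $u$ for which \eqref{eq:weak} holds for all $t$. If $u$ satisfies \eqref{eq:weak} and $\chi\in C^\infty(\cO)$, then $\chi u$ satisfies \eqref{eq:weak} with the data
\begin{equation}\label{eq:product}
\chi\ff+\big(uL\chi-\chi_{x^i}f^i,\ -2a^{ij}\chi_{x^j}u,\ -\sigma^{ik}\chi_{x^i}u\big).
\end{equation}

Next we introduce the random Dirichlet evolution. Let $\hat w$ be a $d$-dimensional Wiener process on another probability space $(\hat\Omega,\hP)$, and let $\beta=(2a-\sigma\sigma^*)^{1/2}$. Exhaust $\cO$ by smooth open sets $\cO_n\Subset\cO_{n+1}$. Let $\xi$ solve
\begin{equation}\label{eq:sde}
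d\xi^j_t=a^{ij}_{x^i}(\xi_t)\,dt+\sigma^{jk}(\xi_t)\,dw^k_t+\beta^{jl}(\xi_t)\,d\hat w^l_t,\qquad\xi_0=x,
\end{equation}
up to the time $\tau=\lim\tau_n$, where $\tau_n$ is the exit time from $\cO_n$. Its generator is $L$. Put
\[
P^\nu_t\phi(x)=\hE\Big[\phi(\xi_t)\exp\Big(-\nu\int_0^t\psi^{-2}(\xi_r)\,dr\Big);\ t<\tau\Big].
\]
For $s\le t$ let $S^\nu(t,s)$ be the operator $P^\nu_{t-s}$ computed from the reversed processes $w_t-w_{t-\cdot}$ and $\hat w_t-\hat w_{t-\cdot}$, and let
\[
\cR_\nu f(t)=\int_0^tS^\nu(t,s)f(s)\,ds,\qquad G\phi=\int_0^\infty\E P_t\phi\,dt .
\]
The index $\nu=0$ is omitted. The operators $\E P_t^\nu$ form the Dirichlet semigroup of $L-\nu\psi^{-2}$, which has a symmetric density. In particular, $G$ is the Green operator of $L$, and all these operators respect null sets.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item $S^\nu(t,s)$ is determined by the increments of $w$ on $[s,t]$ and has the law of $P^\nu_{t-s}$. Moreover, $S^\nu(t,s)S^\nu(s,r)=S^\nu(t,r)$.
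\item If $f$ is elementary, then $\cR_\nu f$ satisfies \eqref{eq:weak} with data $(f,0,0)$.
\item Let $\phi,f\ge0$, $0\le\nu'\le\nu$, and $v=S^\nu(\cdot,0)\phi$. Then
\[
S(\cdot,0)\phi=v+\cR(\nu\psi^{-2}v),\qquad
\cR_{\nu'}f=\sum_{n\ge0}\big((\nu-\nu')\cR_\nu\psi^{-2}\big)^n\cR_\nu f .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $a,\sigma$ from a neighborhood of $\overline{\cO}_n$ to parabolic coefficients in $C_b^\infty(\bR^d)$. We use the classical representation by characteristics, see \cite[Chapters~4 and~6]{Kun} or \cite[Chapter~5]{Roz}. The reversed equations \eqref{eq:sde} generate a continuous flow $\Xi_{t,s}=\Xi_{r,s}\circ\Xi_{t,r}$, and for $V\in C_b^\infty$ and $\phi\in C_c^\infty$ the function
\[
u(t,x)=\hE\Big[\phi(\Xi_{t,s}(x))\exp\Big(-\int_s^tV(\Xi_{t,r}(x))\,dr\Big)\Big]
\]
solves $du=(Lu-Vu)\,dt+\sigma^{ik}u_{x^i}\,dw^k_t$ with $u(s)=\phi$.

Take $V=V_0+m\chi$, where $V_0\ge0$ equals $\nu\psi^{-2}$ on $\overline{\cO}_n$ and $\chi\ge0$ vanishes exactly on $\overline{\cO}_n$. Let first $m\to\infty$ and then $n\to\infty$. The functions $u$ converge boundedly to $S^\nu(t,s)\phi$, which therefore satisfies the homogeneous equation in $\cO$ in the weak sense. The stochastic Fubini theorem gives (ii).

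Parts (i) and (iii) follow from the flow property and the independence of the increments of $\hat w$. For (iii) we put $I_r=\int_s^r\psi^{-2}(\Xi_{t,r'})\,dr'$. The first identity comes from $1=e^{-\nu I_t}+\int_s^t\nu e^{-\nu I_r}dI_r$, and the second from the power series of $e^{(\nu-\nu')I_t}$.
\end{proof}

\begin{defn}\label{def:adm}
We call $(E_\nu)$ well posed on $(0,T)$ if the following holds. For all data with $[\ff]_0<\infty$ there is a unique solution $u$, it satisfies $\|u\|_{\bX_{-1}}\le N_\nu[\ff]_0$, and $u=\cR_\nu f$ if $\ff=(f,0,0)$ with $f$ elementary. The weight $W$ is admissible on $(0,T)$ if $(E_0)$ is well posed.
\end{defn}

For a general weight, membership in $\bX_{-1}$ does not force $u$ to vanish at the boundary. The Dirichlet condition is expressed by $u=\cR_\nu f$, which corresponds to the representation formula in \cite[Theorem~2.8]{CKL}. If $(E_\nu)$ is well posed, this formula extends to all $f\in\bX_1$. Indeed, approximating $f\ge0$ by non-negative elementary processes and using Fatou's lemma, we see that $\cR_\nu\colon\bX_1\to\bX_{-1}$ has norm at most $N_\nu$.

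Our two conditions require that, for all non-random $\phi\ge0$,
\begin{gather}
\|G\phi\|_{X_{-1}}\le N\|\phi\|_{X_1},\tag{A}\label{A}\\
\E\int_0^\infty\|P_t\phi\|^p_{X_{-1}}\,dt\le N\|\phi\|^p_{X_{2/p-1}}.\tag{B}\label{B}
\end{gather}
We can now state the key estimate. It is proved in Section~\ref{sec:key}.

\begin{thm}\label{thm:key}
Assume \eqref{A} and \eqref{B}. Then, for all $\phi_1\in X^d_{-1}$ and $\phi_2\in X^d_1$,
\[
\E\int_0^\infty\!\!\int_\cO(P_t|\phi_1|)^{p-1}\,P_t|\phi_2|\ \rho^{-p}W\,dx\,dt\le N\|\phi_1\|^{p-1}_{X^d_{-1}}\|\phi_2\|_{X^d_1}.
\]
\end{thm}

The second ingredient is of a local nature and holds for every weight. It is proved in Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
The following assertions hold with constants independent of $T$.
\begin{enumerate}
\item If $u$ solves $(E_\nu)$ and $[\ff]_m<\infty$, then $u\in\bX^{m+1}_{-1}$ and
\[
\|u\|^p_{\bX^{m+1}_{-1}}+\sup_{t\le T}\E\|u(t)\|^p_{X_{2/p-1}}\le N\big(\|u\|^p_{\bX_{-1}}+[\ff]_m^p\big),
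\]
uniformly for $\nu$ in bounded sets.
\item There is $\Lambda_0=\Lambda_0(d,p,\delta_0,K,K_0,K_1)$ such that, for $\Lambda\ge\Lambda_0$, $(E_\Lambda)$ is well posed and \eqref{B} holds with $P^\Lambda_t$ in place of $P_t$.
\end{enumerate}
\end{lemma}

We first record what admissibility implies on a single time interval.

\begin{lemma}\label{lem:nec}
If $W$ is admissible on $(0,T)$, then for all non-random $\phi\ge0$
\[
\Big\|\int_0^{T/2}\E P_t\phi\,dt\Big\|_{X_{-1}}\le N\|\phi\|_{X_1},\qquad
\E\int_0^T\|P_t\phi\|^p_{X_{-1}}dt\le N\|\phi\|^p_{X_{2/p-1}},
\]
where $N$ depends on $T$ only through $N_0$.
\end{lemma}

\begin{proof}
Take $f(t)\equiv\phi$. For $t\ge T/2$ we have $\E\cR f(t)\ge\int_0^{T/2}\E P_s\phi\,ds$, so the first estimate follows from Jensen's inequality. Next let $v=S^{\Lambda_0}(\cdot,0)\phi$. By Lemma~\ref{lem:local}(ii), $\|v\|_{\bX_{-1}}\le N\|\phi\|_{X_{2/p-1}}$. The second estimate now follows from $S(\cdot,0)\phi=v+\cR(\Lambda_0\psi^{-2}v)$.
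\end{proof}

\begin{thm}[Existence and uniqueness/open sets]\label{thm:general}
Under Assumption~\ref{ass} the following are equivalent.
\begin{enumerate}
\item $W$ is admissible on $(0,T)$ for every $T$, with $N_0$ independent of $T$.
\item Conditions \eqref{A} and \eqref{B} hold.
\end{enumerate}
\end{thm}

\begin{proof}
To see that (i) implies (ii), let $T\to\infty$ in Lemma~\ref{lem:nec}. Now assume (ii).

\emph{Step 1. Uniqueness.} Let $u$ be a solution with $\ff=0$. By Lemma~\ref{lem:local}(i) it is smooth in $x$, so It\^o's formula applies at each point. For $\Psi(r)=(r^2+\eps^2)^{1/2}-\eps$, the drift of $\Psi(u)$ is
\[
L\Psi(u)-\tfrac12\Psi''(u)\,(2a-\sigma\sigma^*)u_x\cdot u_x\le L\Psi(u).
\]
We take expectations and let $\eps\to0$. It follows that $U:=\E\int_0^T|u|\,dt\in X_{-1}$ satisfies $LU\ge0$ in the sense of distributions.

Let $0\le\varphi\in C_c^\infty(\cO)$ and $h=G\varphi$. By the symmetry of $G$ and \eqref{A}, $h$ belongs to the dual of $X_1$. Thus $\rho^{-2}Uh$ is integrable, $h$ is smooth, and $Lh=-\varphi$. By Harnack's inequality and the interior gradient estimate, $|h_x|\le Nh/\rho$ outside a compact subset of $\cO$. With $\chi_n=\sum_{j\le n}\zeta_j$ and $n$ large,
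\[
0\le(U,L(\chi_nh))\le-(U,\varphi)+N\int_{\operatorname{supp}D\chi_n}\rho^{-2}Uh\,dx .
\]
The last integral tends to zero. Hence $U=0$.

\emph{Step 2. Smooth $f^0$.} Let $f$ be elementary and $u=\cR f$. We have $|f|\le\phi$ for some non-random $\phi\in C_c^\infty(\cO)$. So \eqref{B} and Minkowski's inequality show that $u\in\bX_{-1}(T)$, and $u$ is a solution by Lemma~\ref{lem:flow}(ii). Since $S(t,s)u(s)=\int_0^sS(t,r)f(r)\,dr$, the chain rule in $s$ gives
\[
|u(t)|^p\le p\int_0^t\big(S(t,s)|u(s)|\big)^{p-1}S(t,s)|f(s)|\,ds .
\]
The pair $(u(s),f(s))$ is $\cF_s$-measurable. The operator $S(t,s)$ is independent of $\cF_s$ and has the law of $P_{t-s}$. We integrate against $\rho^{-p}W\,dx\,dt$, condition on $\cF_s$, and apply Theorem~\ref{thm:key} and then Lemma~\ref{lem:local}(i):
\[
\|u\|^p_{\bX_{-1}}\le N\|u\|^{p-1}_{\bX^d_{-1}}\|f\|_{\bX^d_1}\le N\big(\|u\|_{\bX_{-1}}+\|f\|_{\bX^d_1}\big)^{p-1}\|f\|_{\bX^d_1}.
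\]
Hence $\|u\|_{\bX_{-1}}\le N\|f\|_{\bX^d_1}$ with $N$ independent of $T$. By density, a solution with this bound exists for all data $(f,0,0)$ with $f\in\bX^d_1$.

\emph{Step 3. General data.} Put $V=\Lambda_0\psi^{-2}$. Let $v_1$ solve $(E_{\Lambda_0})$ with data $\ff$, and let $v_{n+1}$ solve $(E_{\Lambda_0})$ with data $(Vv_n,0,0)$. By Lemma~\ref{lem:local} and induction, $\|v_n\|_{\bX^n_{-1}}\le N[\ff]_0$. The sum $v_1+\dots+v_d$ solves $(E_0)$ with data $\ff-(Vv_d,0,0)$, and $Vv_d\in\bX^d_1$. It remains to add the solution with data $(Vv_d,0,0)$ from Step~2.
\end{proof}

Lemma~\ref{lem:local}(i) now gives estimates of every order.

\begin{corollary}[Higher order regularity]\label{cor:high}
If $W$ is admissible on $(0,T)$ and $[\ff]_m<\infty$, then the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:high}
\E\int_0^T\sum_{|\alpha|\le m+1}\int_\cO|\rho^{|\alpha|-1}D^\alpha u|^p\,W\,dx\,dt\le N[\ff]_m^p .
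\end{equation}
Under \eqref{A} and \eqref{B} the constant is independent of $T$.
\end{corollary}

\begin{remark}\label{rem:jensen}
By Jensen's inequality and symmetry, the left hand side of \eqref{B} is at most $(\phi^p,G(\rho^{-p}W))$. Therefore \eqref{A} and the bound $G(\rho^{-p}W)\le N\rho^{2-p}W$ imply admissibility for every $\sigma$ allowed by Assumption~\ref{ass}.
\end{remark}

In Section~\ref{sec:poly} we shall freeze coefficients. For this purpose we describe admissibility by a priori estimates.

\begin{lemma}\label{lem:stable}
Consider the estimate
\begin{equation}\label{eq:apriori}
\|u\|_{\bX^1_{-1}(T)}\le N[\ff]_0\quad\text{for all }\nu\in[0,\Lambda]\text{ and all solutions }u\text{ of }(E_\nu).
\end{equation}
\begin{enumerate}
\item If \eqref{eq:apriori} holds for some $\Lambda\ge\Lambda_0$, then $W$ is admissible on $(0,T)$.
\item If $W$ is admissible on $(0,T)$, then \eqref{eq:apriori} holds for every $\Lambda$, and $N$ depends on $T$ only through $N_0$.
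\item Admissibility on $(0,T)$ is preserved if $W$ is replaced by $W\rho^\eps$ with $|\eps|$ small. It is also preserved if $a,\sigma$ are replaced by coefficients that satisfy Assumption~\ref{ass} with a given bound on $K_1$ and are close enough to $a,\sigma$ in the supremum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(E_\nu)$ is well posed, then so is $(E_{\nu'})$ for all $\nu'\ge0$ with $|\nu'-\nu|\le c/N_\nu$. Indeed, unique solvability and the estimate follow from the contraction principle. For elementary $f$ we have $\cR_{\nu'}f\in\bX_{-1}$, by Lemma~\ref{lem:flow}(iii) if $\nu'<\nu$ and by monotonicity otherwise. So $\cR_{\nu'}f$ is the solution.

In (i) these steps have a fixed length, and they lead from $\nu=\Lambda$ to $\nu=0$.

For (ii), suppose that $(E_0)$ and $(E_\nu)$ are well posed. The solutions with the same data are related by $u_\nu=u_0-\cR_\nu(\nu\psi^{-2}u_0)$. Since $|\cR_\nu f|\le\cR|f|$, we may take $N_\nu\le N_0(1+N\nu N_0)$. Thus finitely many steps from $\nu=0$ cover $[0,\Lambda]$, and Lemma~\ref{lem:local}(i) gives \eqref{eq:apriori}.

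In (iii) one value of $\Lambda_0$ serves all the perturbed problems. Let $u$ solve a perturbed equation $(E_\nu)$. Put $v=\psi^{\eps/p}u$ if the weight is perturbed, and $v=u$ if the coefficients are changed by at most $\eps$. Then $v\in\bX^1_{-1}$ solves the original equation with additional data of size at most $N|\eps|\,\|v\|_{\bX^1_{-1}}$; see \eqref{eq:product}. This term is absorbed in the estimate from (ii), and (i) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

The proof has two parts. We use \eqref{A} to majorize a given function by a barrier, and then we prove a pointwise estimate for barriers.

\begin{lemma}\label{lem:barrier}
Assume \eqref{A}. For every $\phi\in X^d_{-1}$ there is $z\in C^\infty(\cO)$ with $z\ge|\phi|$, $\|z\|_{X_{-1}}\le N\|\phi\|_{X^d_{-1}}$, and
\begin{equation}\label{eq:barrier}
-Lz\ge c\rho^{-2}z,\qquad|z_x|\le N\rho^{-1}z .
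\end{equation}
The constants do not depend on $\phi$.
\end{lemma}

\begin{proof}
Let $\langle h\rangle_j$ be the mean of $h$ over $B_j$. By \eqref{A}, the positive operator
\[
\cG h=G\Big(\sum_jr_j^{-2}\langle h\rangle_j\,\eta_j\Big)
\]
is bounded on $X_{-1}$. Put $h_0=\sum_j\one_{B_j}\sup_{B_j}|\phi|$. The Sobolev embedding on $B_j$ gives $\|h_0\|_{X_{-1}}\le N\|\phi\|_{X^d_{-1}}$. Define
\[
h=\sum_{n\ge0}(2\|\cG\|)^{-n}\cG^nh_0,\qquad z=\cG h .
\]
Then $h\ge h_0$, $z\le2\|\cG\|h$ and $\|h\|_{X_{-1}}\le2\|h_0\|_{X_{-1}}$. The function $z$ is smooth, and
\begin{equation}\label{eq:Lz}
-Lz=\sum_jr_j^{-2}\langle h\rangle_j\,\eta_j .
\end{equation}

The Green function of $L$ in $4B_j$ is at least $cr_j^{2-d}$ on $2B_j\times2B_j$. Therefore $z\ge c\langle h\rangle_j$ on $2B_j$. This shows that $z\ge c|\phi|$ and, by \eqref{eq:Lz}, that $0\le-Lz\le N\rho^{-2}z$. After rescaling $4B_j$ to unit size, $z$ thus solves an elliptic equation with a bounded potential. Harnack's inequality and the interior gradient estimate \cite[Theorems~8.20 and~8.32]{GT} give $\sup_{2B_j}z\le N\inf_{2B_j}z$ and $|z_x|\le Nz/\rho$. Finally, on $B_j$,
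\[
-Lz\ge r_j^{-2}\langle h\rangle_j\ge cr_j^{-2}\langle z\rangle_j\ge c\rho^{-2}z .
\]
A fixed multiple of $z$ has all the required properties.
\end{proof}

The next lemma involves neither the weight nor conditions \eqref{A} and \eqref{B}.

\begin{lemma}\label{lem:pointwise}
If $0\le z\in C^2(\cO)$ satisfies \eqref{eq:barrier}, then at every point of $\cO$
\[
\E\int_0^\infty(P_tz)^{p-1}P_t(\rho^{-2}z)\,dt\le Nz^p+N\,\E\int_0^\infty\big(P_t(\rho^{-2/p}z)\big)^p\,dt .
\]
\end{lemma}

\begin{proof}
Fix $n$ and $x\in\cO_n$, and consider the bounded processes
\[
A_\gamma(t)=\hE\big[(\rho^{-\gamma}z)(\xi_t);\ t<\tau_n\big],\qquad J(t)=\hE\big[z(\xi_{\tau_n});\ \tau_n\le t\big].
\]
Apply It\^o's formula to $z(\xi_{t\wedge\tau_n})$ and take $\hE$. The integral with respect to $\hat w$ disappears, and $\hE$ commutes with the integral with respect to $w$. Thus
\begin{align*}
A_0(t)=z(x)-J(t)&+\int_0^t\hE[Lz(\xi_s);\,s<\tau_n]\,ds\\
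&+\int_0^t\hE[(\sigma^{ik}z_{x^i})(\xi_s);\,s<\tau_n]\,dw^k_s .
\end{align*}
By \eqref{eq:barrier}, the first integrand is at most $-cA_2$ and the second has norm at most $NA_1$. Now apply It\^o's formula to $A_0^p$. Since $A_0\ge0$ and $J$ is non-decreasing, both the continuous part and the jumps of $J$ contribute non-positive terms. Hence, for every finite $t$,
\begin{equation}\label{eq:ito}
\E\int_0^tA_0^{p-1}A_2\,ds\le Nz(x)^p+N\,\E\int_0^tA_0^{p-2}A_1^2\,ds .
\end{equation}

By H\"older's inequality, $\gamma\mapsto A_\gamma$ is log-convex. Since
\[
1=\frac{p-2}{2(p-1)}\cdot2+\frac p{2(p-1)}\cdot\frac2p ,
\]
we obtain
\[
A_0^{p-2}A_1^2\le\big(A_0^{p-1}A_2\big)^{\frac{p-2}{p-1}}\big(A_{2/p}^p\big)^{\frac1{p-1}}\le\eps A_0^{p-1}A_2+N(\eps)A_{2/p}^p .
\]
The left hand side of \eqref{eq:ito} is finite, so it absorbs the term with $\eps$. Let $t\to\infty$ and $n\to\infty$, and use monotone convergence.
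\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By homogeneity we may assume $\|\phi_1\|_{X^d_{-1}}=\|\phi_2\|_{X^d_1}=1$. Let $z$ be the sum of the barriers for $\phi_1$ and $\psi^2\phi_2$ from Lemma~\ref{lem:barrier}. It satisfies \eqref{eq:barrier}, and $|\phi_1|\le z$, $|\phi_2|\le N\rho^{-2}z$, $\|z\|_{X_{-1}}\le N$. Integrate the estimate of Lemma~\ref{lem:pointwise} against $\rho^{-p}W\,dx$. By \eqref{B}, the right hand side is then at most
\[
N\|z\|^p_{X_{-1}}+N\|\rho^{-2/p}z\|^p_{X_{2/p-1}}=2N\|z\|^p_{X_{-1}} .\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

We use two results on the equation
\begin{equation}\label{eq:whole}
dv=(Lv-Vv+F)\,dt+(\sigma^{ik}v_{x^i}+g^k)\,dw^k_t,\qquad v(0)=0,
\end{equation}
on $\bR^d$, where $a,\sigma,V\in C_b^\infty(\bR^d)$, $V\ge0$, and the parabolicity condition holds. Let $\bH^n_p$ be the space of predictable processes in $L_p(\Omega\times(0,T];H^n_p(\bR^d))$.

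The first result is \cite[Theorem~5.1]{Kry99}. For every integer $n$, $F\in\bH^{n-1}_p$ and $g\in\bH^n_p$, Equation~\eqref{eq:whole} has a unique solution in $\bH^{n+1}_p$, and its norm is at most $N(T)(\|F\|_{\bH^{n-1}_p}+\|g\|_{\bH^n_p})$. We apply this to the pieces of $v$ in a partition of unity in time, with supports of length two. This gives
\begin{equation}\label{eq:krylov}
\|v\|_{\bH^{n+1}_p}\le N\big(\|v\|_{\bH^{n-1}_p}+\|F\|_{\bH^{n-1}_p}+\|g\|_{\bH^n_p}\big)
\end{equation}
with $N$ independent of $T$.

The second result is It\^o's formula for $\|v\|^p_{L_p}$, which is valid for $v\in\bH^1_p$ and $F=f^0+f^i_{x^i}$ with $f^0,f^i,g\in\bH^0_p$; see \cite{Kry10}. By parabolicity and Young's inequality, the terms containing $v_x$ can be absorbed, and we get
\begin{equation}\label{eq:energy}
\begin{aligned}
\E\|v(t)\|^p_{L_p}&+p\,\E\int_0^t\!\!\int V|v|^p\,dx\,ds\\
&\le N\,\E\int_0^t\!\!\int\Big(|v|^{p-1}|f^0|+|v|^{p-2}\Big(\sum_i|f^i|^2+|g|^2_{\ell_2}\Big)\Big)dx\,ds .
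\end{aligned}
\end{equation}
Here $N$ depends only on $d$, $p$, the parabolicity constant and $\sup|\sigma|$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For each $j$ we extend the coefficients from $2B_j$ to $\bR^d$ as $\chi a+(1-\chi)I$ and $\chi\sigma$, where $\chi$ is a standard cut-off function between $2B_j$ and $4B_j$. This preserves parabolicity. We extend $\nu\psi^{-2}$ to a function $V\ge c\nu r_j^{-2}$.

\emph{Step 1. Derivatives.} Suppose that $u\in\bX^n_{-1}$ for some $0\le n\le m$. By \eqref{eq:product}, $\zeta_ju$ solves \eqref{eq:whole} with $F\in\bH^{n-1}_p$ and $g\in\bH^n_p$. By uniqueness in $\bH^0_p$, it belongs to $\bH^{n+1}_p$. Rescale space by $r_j$ and time by $r_j^2$. The derivatives of the rescaled coefficients are bounded uniformly in $j$, so \eqref{eq:krylov} holds with one constant for all $j$. Scaling back and summing the $p$-th powers with the factors $r_j^{-p}W(x_j)$, we find
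\[
\|u\|_{\bX^{n+1}_{-1}}\le N\big(\|u\|_{\bX^n_{-1}}+[\ff]_n\big).
\]
Induction on $n$ gives the bound for the first term in (i).

\emph{Step 2. A priori estimate.} For a solution $v$ of the $j$-th extended equation, put
\[
U_j=r_j^{-1}\|v\|_{\bH^0_p},\qquad D_j=r_j\|f^0\|_{\bH^0_p}+\sum_i\|f^i\|_{\bH^0_p}+\|g\|_{\bH^0_p},
\]
where $f^0,f^i,g$ are the data of $v$. By \eqref{eq:energy},
\[
r_j^{2-p}\sup_{t\le T}\E\|v(t)\|^p_{L_p}+\nu U_j^p\le N\big(U_j^{p-1}D_j+U_j^{p-2}D_j^2\big).
\]
In particular,
\begin{equation}\label{eq:small}
U_j\le N\nu^{-1/2}D_j\qquad\text{if }\nu\ge1 .
\end{equation}
Take $v=\zeta_ju$, use \eqref{eq:product}, and sum with the factors $W(x_j)$. The first inequality completes the proof of (i). The second gives $\|u\|_{\bX_{-1}}\le N\nu^{-1/2}([\ff]_0+\|u\|_{\bX_{-1}})$. For large $\nu$ this proves uniqueness and the estimate in Definition~\ref{def:adm}.

\emph{Step 3. Existence.} Let $v_j$ solve the $j$-th extended equation with data $\zeta_j\ff$, and put $\mathcal V\ff=\sum_j\eta_jv_j$. Since $\eta_j=1$ on $B_j$, formula \eqref{eq:product} shows that $\mathcal V\ff$ satisfies \eqref{eq:weak} with data $\ff+\mathcal E\ff$, where
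\[
\mathcal E\ff=\sum_j\big(v_jL\eta_j,\ -2a^{il}(\eta_j)_{x^l}v_j,\ -\sigma^{ik}(\eta_j)_{x^i}v_j\big).
\]
By \eqref{eq:small}, $\|\mathcal V\ff\|_{\bX_{-1}}+[\mathcal E\ff]_0\le N\nu^{-1/2}[\ff]_0$. For large $\nu$ the operator $I+\mathcal E$ is invertible, and $\mathcal V(I+\mathcal E)^{-1}\ff$ is a solution.

\emph{Step 4. Initial values.} The function $h=\sum_jr_j^{2-p}W(x_j)\zeta_j$ satisfies $h\sim\rho^{2-p}W$ and $|Lh|\le N\psi^{-2}h$. For large $\Lambda$ we therefore have $(\Lambda\psi^{-2}-L)h\ge\psi^{-2}h$. Dynkin's formula on $\cO_n$ and monotone convergence give $\int_0^\infty\E P^\Lambda_t(\psi^{-2}h)\,dt\le h$. By Jensen's inequality and symmetry,
\[
\E\int_0^\infty\|P^\Lambda_t\phi\|^p_{X_{-1}}dt\le N\int_0^\infty\big(\E P^\Lambda_t\phi^p,\psi^{-2}h\big)\,dt\le N(\phi^p,h)\le N\|\phi\|^p_{X_{2/p-1}} .
\]
By Minkowski's inequality, $\cR_\Lambda f\in\bX_{-1}(T)$ for elementary $f$, so $\cR_\Lambda f$ is the solution. The constants that determine $\Lambda_0$ in Steps 2--4 depend only on $d,p,\delta_0,K,K_0,K_1$.
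\end{proof}

\section{The equation on polygons and polyhedra}\label{sec:poly}

In this section $\cO\subset\bR^d$ is a \emph{polyhedron}. By this we mean a bounded domain that is locally the epigraph of a Lipschitz function, and whose boundary is the union of a finite complex of convex polytopes, called faces. Thus the faces of a face belong to the complex, and two faces are disjoint or meet in a common face. After a dilation we may assume $\diam\cO\le1$.

Put $\rho_{-1}=1$. For $j=0,\dots,d-1$, faces $F$ of dimension $j$, and $0<R\le1$, define
\[
\rho_F=\dist(\cdot,F)\wedge\rho_{j-1},\quad\rho_j=\min_{\dim F=j}\rho_F,\quad s_F=\frac{\rho_F}{\rho_{j-1}},\quad s^R_F=\frac{\rho_F\wedge R}{\rho_{j-1}\wedge R}.
\]
On $\cO$, the function $\rho_j$ is the distance to the union of the faces of dimension at most $j$. Given real numbers $\theta_F$, we consider the weight
\begin{equation}\label{eq:weight}
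W=\prod_Fs_F^{\theta_F-n_F},\qquad n_F=d-\dim F .
\end{equation}
It satisfies Assumption~\ref{ass}, because all $\rho_F$ and $\rho_j$ are $1$-Lipschitz and not smaller than $\rho$.

We need three geometric facts. There are $c_0\in(0,1)$, unit vectors $e_F$, and open cones $C_F$ invariant under translations parallel to $F$, such that for $\dim F=j$:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\rho_F\vee\rho_{F'}\ge c_0\rho_{j-1}$ for every other face $F'$ of dimension $j$;
\item for $y\in F$, the sets $\cO$ and $y+C_F$ coincide in the ball of radius $c_0\rho_{j-1}(y)$ around $y$;
\item $\overline{C}_F+B_{c_0}(e_F)\subset C_F$.
\end{enumerate}
Indeed, intersecting polytopes satisfy $\dist(x,F\cap F')\le N(\dist(x,F)+\dist(x,F'))$, see \cite{Hof}, and disjoint ones have positive distance. This gives (P1). It also shows that the ball in (P2) meets only faces containing $F$. In this ball such faces coincide with their tangent cones along $F$, which gives (P2). The Lipschitz property gives (P3).

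By (P1), all but the smallest of the numbers $s_F^R(x)$ with $\dim F=j$ lie in $[c_0,1]$. Consequently,
\begin{equation}\label{eq:prod}
\prod_{\dim F=j}s_F^R\sim\frac{\rho_j\wedge R}{\rho_{j-1}\wedge R},\qquad\prod_Fs^R_F\sim\frac{\rho\wedge R}R,\qquad\prod_Fs_F\sim\rho .
\end{equation}
In particular, on a polygon \eqref{eq:weight} is equivalent to \eqref{eq:mixed} if $\theta_F=\theta$ at the vertices and $\theta_F=\Theta-1$ on the edges.

We assume from now on that $a$ and $\sigma$ are continuous on $\overline{\cO}$.

\begin{defn}\label{def:lambda}
For a face $F$ and $y\in F$ let $Y_t=\sigma(y)w_t+\beta(y)\hat w_t$. For an open set $D$ put $Z^D_t(x)=\hP(x+Y_s\in D\text{ for all }s\le t)$. For $q\ge1$ define
\[
\pi_q(r)=\|Z_1^{C_F}(re_F)\|_q,\qquad\lambda_q=\lambda_q(F,y)=\liminf_{r\downarrow0}\frac{\log\pi_q(r)}{\log r}.
\]
\end{defn}

By scaling, $\|Z^{C_F}_t(re_F)\|_q=\pi_q(r/\sqrt t)$. For $0\le\alpha<\lambda_q$ we have $\pi_q(r)\le Nr^\alpha$ for all $r>0$. By (P3), a path in $C_F$ remains in $C_F$ if we add a vector from $B_{c_0s}(se_F)$, $s>0$. We refer to this as \emph{monotonicity}.

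We shall also use the following consequence of the Cameron--Martin formula and H\"older's inequality. If $P$ is the Wiener measure and $h(0)=0$, then
\begin{equation}\label{eq:CM}
P(A)\le P(A+h)^{1/(1+\eps)}\exp\Big(\frac1{2\eps}\int|\dot h|^2ds\Big),\qquad\eps>0 .
\end{equation}

\begin{lemma}\label{lem:exponents}
Write $C,e,a,\sigma$ for $C_F,e_F,a(y),\sigma(y)$.
\begin{enumerate}
\item Let $q$ be an integer, and let $Q$ be the $qd\times qd$ matrix with diagonal blocks $2a$ and all other blocks $\sigma\sigma^*$. Then $q\lambda_q$ is the positive number $\lambda$ for which $\lambda(\lambda+qd-2)$ is the first Dirichlet eigenvalue of $Q^{-1/2}C^q\cap S^{qd-1}$. In particular, $\lambda_1=1$ for a half space, and $\lambda_1=\pi/\kappa$ for a plane angle $\kappa$ and $a=I$.
\item If $\sigma\sigma^*\le2\mu a$ with $0\le\mu<1$, then $\lambda_1/(1+(q-1)\mu)\le\lambda_q\le\lambda_1$.
\item If $\sigma\sigma^*=2\mu a$ and $a$ is fixed, then $q\lambda_q\to\lambda_1$ as $\mu\uparrow1$.
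\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using $q$ independent copies of $\hat w$, we see that $\E Z^C_t(e)^q$ is the probability that a Wiener process with covariance $Q$ stays in the Lipschitz cone $C^q$ up to time $t$. By \cite{DeB,BS}, this probability is asymptotic to a positive multiple of $t^{-\lambda/2}$, with $\lambda$ as stated.

(ii) The upper bound is Jensen's inequality. For the lower bound we may assume $2a=I$. Then we can realize $Y=\sqrt\mu\,Y'+\sqrt{1-\mu}\,Y''$ with standard Wiener processes $Y',Y''$, where $Y''$ is independent of $(w,Y')$. Let $A$ be an event determined by $Y$. Jensen's inequality and Nelson's hypercontractivity theorem \cite{Nel} give
\[
\|P(A\,|\,w)\|_q\le\|P(A\,|\,Y')\|_q\le P(A)^{1/(1+(q-1)\mu)} .
\]

(iii) We may assume $Y=\sqrt\mu\,w+\sqrt{1-\mu}\,\hat w$ and $\mu\ge1/2$. For $0<\eps<1/2$ consider the events
\begin{align*}
A&=\{e+\sqrt\mu\,w_s-\eps\sqrt{1+s}\,e\in C\text{ for }s\le t\},\\
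\hat A&=\{\sqrt{1-\mu}\,|\hat w_s|<c_0\eps\sqrt{1+s}\text{ for }s\le t\}.
\end{align*}
By monotonicity, $\E Z^C_t(e)^q\ge\bP(A)\hP(\hat A)^q$. The shift $\eps(\sqrt{1+s}-1)e/\sqrt\mu$ has energy at most $\eps^2\log(1+t)$. So \eqref{eq:CM} and (i) give $\bP(A)\ge ct^{-\lambda_1/2-N\eps}$ for $t\ge1$, with $N$ independent of $\eps$ and $\mu$.

The event $\hat A$ occurs if $\sqrt{1-\mu}\,\hat w$ oscillates by less than $c_0\eps2^{n/2}/4$ on each interval $[2^n-1,2^{n+1}-1]$ that meets $[0,t]$. These events are independent. They have the same probability, which tends to one as $\mu\uparrow1$. Hence $\hP(\hat A)\ge ct^{-\eps}$ for $\mu$ close to one. Thus $\limsup_{\mu\uparrow1}q\lambda_q\le\lambda_1$, and (ii) gives the opposite inequality.
\end{proof}

Our main result on polyhedra is the following.

\begin{thm}[Existence, uniqueness and regularity/polyhedra]\label{thm:poly}
Let $\cO$ be a polyhedron, let $a,\sigma$ satisfy Assumption~\ref{ass} and be continuous on $\overline{\cO}$, and let $T\in(0,\infty)$. The weight \eqref{eq:weight} is admissible on $(0,T)$ if and only if, for every face $F$ and every $y\in F$,
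\begin{equation}\label{eq:range}
p\big(1-\lambda_p(F,y)\big)<\theta_F<p\Big(n_F-1+\min\Big\{\lambda_1(F,y),\ \lambda_p(F,y)+2-\frac2p\Big\}\Big).
\end{equation}
In this case \eqref{eq:high} holds for every $m$. If the coefficients are constant, the constant in \eqref{eq:high} is independent of $T$.
\end{thm}

By Lemma~\ref{lem:exponents}, $0<\lambda_p\le\lambda_1$, and the interval in \eqref{eq:range} is non-empty for each pair $(F,y)$. Condition \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:range2}
p(1-\lambda_q)<\theta_F<p(n_F+1-\gamma+\lambda_q)\quad\text{for }(q,\gamma)=(1,2)\text{ and }(q,\gamma)=(p,2/p).
\end{equation}
These two pairs correspond to \eqref{A} and \eqref{B}. We prepare the proof with two lemmas.

\begin{lemma}\label{lem:kernel}
Let the coefficients be constant, $q\ge1$, and $0\le\alpha_F<\lambda_q(F)$ for all $F$. There are $c,N>0$ such that, for $t>0$, $R=\sqrt{t/3}\wedge1$ and $\phi\ge0$,
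\[
\|P_t\phi(x)\|_q\le Ne^{-ct}\,k_R\phi(x),
\]
where $k_R$ is the integral operator with kernel
\[
k_R(x,y)=R^{-d}e^{-c|x-y|^2/R^2}\prod_F\big(s_F^R(x)s_F^R(y)\big)^{\alpha_F}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, for $R\le1$,
\begin{equation}\label{eq:survival}
\|Z^\cO_{R^2}(x)\|_q\le N\prod_Fs^R_F(x)^{\alpha_F}.
\end{equation}
Put $\ell_j=\rho_j(x)\wedge R$. Choose faces $F_j$ of dimension $j$ with $\rho_{F_j}(x)=\rho_j(x)$, so that $s^R_{F_j}(x)=\ell_j/\ell_{j-1}$. Fix $\eps>0$ with $\alpha_F':=\alpha_F+3d\eps\max_{F'}\lambda_q(F')<\lambda_q(F)$ for all $F$, and let $H=(R/\ell_{d-1})^\eps$. We may assume that $H$ is large, since otherwise the right hand side of \eqref{eq:survival} is bounded below.

Call $j$ \emph{active} if $\ell_{j-1}\ge H^3\ell_j$. For active $j$ there is $y_j\in F_j$ with $|x-y_j|=\ell_j$, and $\rho_{j-1}(y_j)\ge\ell_{j-1}/2$. The intervals
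\[
I_j=[\ell_j^2,\ \ell_j^2+H^{-4}\ell_{j-1}^2]\subset[\ell_j^2,\ell_{j-1}^2),\qquad j\text{ active},
\]
are disjoint. Outside an event of $\bP\otimes\hP$-probability at most $Ne^{-cH^2}$, we have $|Y_{\ell_j^2}|\le H\ell_j$ and $\sup_{I_j}|Y|\le\ell_{j-1}/H$ for all active $j$. Suppose that this holds and that $x+Y$ stays in $\cO$ up to time $R^2$. By (P2), $x-y_j+Y_s\in C_{F_j}$ for $s\in I_j$. By monotonicity,
\[
2c_0^{-1}H\ell_j\,e_{F_j}+Y_s-Y_{\ell_j^2}\in C_{F_j}\qquad\text{for }s\in I_j .
\]
These last events depend on increments over disjoint intervals. So their $\hP$-probabilities multiply, and they are independent random variables on $\Omega$. The $j$-th of them has $L_q$-norm $\pi_q(2c_0^{-1}H^3\ell_j/\ell_{j-1})$. For inactive $j$ we have $H^3\ell_j/\ell_{j-1}\ge1$. Therefore
\[
\|Z^\cO_{R^2}(x)\|_q\le N\prod_{j=0}^{d-1}\big(H^3\ell_j/\ell_{j-1}\big)^{\alpha'_{F_j}}+Ne^{-cH^2}.
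\]
Since $H=\prod_j(\ell_j/\ell_{j-1})^{-\eps}$, both terms are at most $N\prod_j(\ell_j/\ell_{j-1})^{\alpha_{F_j}}$. By (P1) this is \eqref{eq:survival}.

\emph{Step 2.} Let $\Gamma$ be the density of $\beta(\hat w_{2t/3}-\hat w_{t/3})$, and let $Y'$ be $Y_t$ minus this vector. Consider the events
\[
A_x=\{x+Y_s\in\cO,\ s\le t/3\},\qquad A_y'=\{y+Y_{t-s}-Y_t\in\cO,\ s\le t/3\}.
\]
If we ignore the killing on $(t/3,2t/3)$, we get $P_t\phi(x)\le\int\mathcal K(x,y)\phi(y)\,dy$ with
\[
\mathcal K(x,y)=\hE\big[\one_{A_x}\one_{A'_y}\Gamma(y-x-Y')\big]\le Nt^{-d/2}\,\hP(A_x)\,\hP(A'_y).
\]
The last two factors are independent, and $\hP(A_y')$ has the law of $Z^\cO_{t/3}(y)$. Hence
\[
\|\mathcal K(x,y)\|_q\le Nt^{-d/2}\|Z^\cO_{t/3}(x)\|_q\|Z^\cO_{t/3}(y)\|_q .
\]
We can estimate the right hand side by \eqref{eq:survival} with slightly larger exponents. We can also use $\|Z^\cO_{t/3}\|_q\le Ne^{-ct}$, which holds since $\cO$ is bounded. A third bound follows from Jensen's inequality:
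\[
\E\mathcal K(x,y)^q\le\E\hE\,\Gamma(y-x-Y')^q\le Nt^{-dq/2}e^{-c|x-y|^2/t}.
\]
A geometric mean of the three bounds, with almost all the weight on the first, gives $\|\mathcal K(x,y)\|_q\le Ne^{-ct}k_R(x,y)$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:integral}
If $b_F>-n_F$ for all $F$, then $\int_I\prod_F(s_F^R)^{b_F}dx\le NR^d$ for every cube $I\subset\bR^d$ of side $R\le1$.
\end{lemma}

\begin{proof}
We may assume $b_F\le0$. Put $h_j=\prod_{\dim F\le j}(s^R_F)^{b_F}$ and $h_{-1}=1$. It suffices to show $\int_Ih_j\le N\int_Ih_{j-1}$.

Up to a null set, $I$ is the union of its maximal dyadic subcubes $I'$ with $2\diam I'\le\sup_{I'}\rho_{j-1}$. On such a cube $\rho_{j-1}\ge\diam I'$ and $\rho_{j-1}\wedge R\sim\diam I'$. The distance functions in $h_{j-1}$ are $1$-Lipschitz and at least $\rho_{j-1}$. Hence $h_{j-1}$ is comparable to a constant on $I'$. By (P1),
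\[
\frac{h_j}{h_{j-1}}\le N\sum_{\dim F=j}\Big(1+\Big(\frac{\dist(\cdot,F)}{\diam I'}\Big)^{b_F}\Big)\qquad\text{on }I'.
\]
Since $F$ lies in an affine subspace of codimension $n_F$, the mean of the right hand side over $I'$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $m_F=(\theta_F-n_F)/p-1$ and $\varpi=\prod_Fs_F^{m_F}$. By \eqref{eq:prod},
\[
\|\phi\|_{X_{\gamma-1}}\sim\|\rho^\gamma\varpi\phi\|_{L_p(\cO)} .
\]

\emph{Step 1. Sufficiency for constant coefficients.} Fix one of the pairs $(q,\gamma)$. By \eqref{eq:range2} we can choose $0\le\alpha_F<\lambda_q(F)$ and $0<\eps\le\gamma/2$ with
\begin{equation}\label{eq:choice}
p(\alpha_F+m_F-\eps)>-n_F,\qquad p'(\alpha_F-m_F-\gamma-\eps)>-n_F .
\end{equation}
Let $\chi_R=\min\{\rho/R,R/\rho\}^\eps$. We claim that
\begin{equation}\label{eq:onescale}
R^\gamma\|\chi_R^{-1}k_R\phi\|_{X_{-1}}\le N\|\chi_R\phi\|_{X_{\gamma-1}},\qquad0<R\le1 .
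\end{equation}

For $\dim F=j$ we have $s_F=s_F^R\bar s_F$ with $\bar s_F=(\rho_F\vee R)/(\rho_{j-1}\vee R)$. Put $\bar\varpi=\prod_F\bar s_F^{\,m_F}$ and $\bar\rho=(\rho\vee R)/R$. By \eqref{eq:prod}, the claim says that the kernel
\[
R^{-d}e^{-c|x-y|^2/R^2}\,\frac{\bar\varpi(x)\bar\rho(x)^\eps}{\bar\varpi(y)\bar\rho(y)^{\gamma-\eps}}\,
\prod_Fs_F^R(x)^{\alpha_F+m_F-\eps}\prod_Fs^R_F(y)^{\alpha_F-m_F-\gamma-\eps}
\]
defines a bounded operator on $L_p(\cO)$, uniformly in $R$. The fraction is at most $N(1+|x-y|/R)^N$, because it is built from $1$-Lipschitz functions not smaller than $R$, and $\gamma-\eps\ge\eps$. Tile $\bR^d$ by cubes of side $R$. By \eqref{eq:choice} and Lemma~\ref{lem:integral}, on each cube the first product has $L_p$-norm at most $NR^{d/p}$, and the second has $L_{p'}$-norm at most $NR^{d/p'}$. So the block of the operator between the cubes with indices $l,l'\in\mathbb Z^d$ has norm at most $Ne^{-c|l-l'|^2}$. Young's inequality on $\mathbb Z^d$ proves \eqref{eq:onescale}.

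Now let $R=\sqrt{t/3}\wedge1$ and $\mathfrak m(dt)=R^{-2}e^{-ct}dt$. Then $\int_0^\infty\chi_R(x)\,\mathfrak m(dt)\le N$ for all $x$. For $(q,\gamma)=(p,2/p)$, Lemma~\ref{lem:kernel} and \eqref{eq:onescale} give
\[
\E\int_0^\infty\|P_t\phi\|^p_{X_{-1}}dt\le N\int_0^\infty\|\chi_R\phi\|^p_{X_{2/p-1}}\mathfrak m(dt)\le N\|\phi\|^p_{X_{2/p-1}},
\]
which is \eqref{B}. For $(q,\gamma)=(1,2)$, Lemma~\ref{lem:kernel} and H\"older's inequality give
\[
(G\phi)^p\le N\Big(\int_0^\infty R^2k_R\phi\ \mathfrak m(dt)\Big)^p\le N\int_0^\infty\big(R^2\chi_R^{-1}k_R\phi\big)^p\,\mathfrak m(dt).
\]
Integrating and using \eqref{eq:onescale}, we obtain \eqref{A}. Theorem~\ref{thm:general} and Corollary~\ref{cor:high} now apply.

\emph{Step 2. Sufficiency for variable coefficients.} We verify \eqref{eq:apriori} with $\Lambda=\Lambda_0$. Fix $y\in\overline{\cO}$ and freeze the coefficients at $y$. Keep $\theta_F$ for the faces containing $y$. For every other face, replace $\theta_F$ by a number in the interval \eqref{eq:range} of the frozen coefficients. The resulting weight is comparable to $W$ near $y$. By Step~1 it is admissible for the frozen equation, uniformly in the time horizon. By Lemma~\ref{lem:stable}(ii), the frozen equation satisfies \eqref{eq:apriori} on every interval $(0,t)$ with one constant.

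If $u$ and its data are supported in a small ball around $y$, the terms $(a^{ij}-a^{ij}(y))u_{x^j}$ and $(\sigma^{ik}-\sigma^{ik}(y))u_{x^i}$ are absorbed in this estimate. So \eqref{eq:apriori} holds for such solutions of the original equation.

Cover $\overline{\cO}$ by finitely many of these balls and take a subordinate smooth partition of unity. For each of its members $\chi$ we have $|\chi_x|+\rho|L\chi|\le N$. By \eqref{eq:product}, every solution of $(E_\nu)$, $\nu\le\Lambda_0$, satisfies for $t\le T$
\[
\|u\|^p_{\bX^1_{-1}(t)}\le N[\ff]_0^p+N\|u\|^p_{\bX_0(t)}\le N[\ff]^p_0+N\int_0^t\|u\|^p_{\bX^1_{-1}(s)}\,ds .
\]
In the second inequality we used $X_{2/p-1}\subset X_0$ and Lemma~\ref{lem:local}(i). Gronwall's inequality gives \eqref{eq:apriori}. Hence $W$ is admissible, and \eqref{eq:high} holds.

\emph{Step 3. Necessity: reductions.} Let $W$ be admissible on $(0,T)$, and fix $F$ and $y\in F$. Let $\chi$ be a standard cut-off function between two small concentric balls around $y$, with radii in the ratio $1:2$. Replace $a$ by $\chi a(y)+(1-\chi)a$, and similarly $\sigma$. The new coefficients are uniformly close to the old ones, and their constant $K_1$ stays bounded since $\rho|\chi_x|\le N$. By Lemma~\ref{lem:stable}(iii), we may thus assume that the coefficients are constant near $y$.

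By the same lemma and \eqref{eq:prod}, we may add a small number of either sign to all exponents $\theta_{F'}$. It is therefore enough to prove \eqref{eq:range2} with non-strict inequalities.

\emph{Step 4. Necessity: test functions.} Write $C,e,n$ for $C_F,e_F,n_F$. Put the origin at a point of the relative interior of $F$ close to $y$. Choose $r_*>0$ so small that in $B_{4r_*}(0)$ the coefficients are constant, $\cO$ coincides with $C$, $F$ coincides with its span, and $\rho_{\dim F-1}$ is bounded below. Fix $\eps\in(0,1)$. For small $r>0$ put $\delta=r^\eps$ and
\[
U=\{v+x:\ v\in F,\ |v|<r_*,\ |x-2re|<c_0r\},\qquad V=\{x\in\cO:\ \rho(x)\ge c_0\delta\}.
\]
The volume of $U$ is comparable to $r^n$. On $U$ we have $\rho\sim s_F\sim r$, and so all other $s_{F'}$ are comparable to one by \eqref{eq:prod}. Hence
\begin{equation}\label{eq:U}
\|\one_U\|_{X_{\gamma-1}}\sim r^{\gamma-1+\theta_F/p},\qquad\|\varpi^{-1}\one_U\|_{L_{p'}}\sim r^{n+1-\theta_F/p}.
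\end{equation}
On $V$ all $s_{F'}$ are at least $c_0\delta$. So the same norms of $\one_V$ are at most $Nr^{-M\eps}$. Here and below $M$ denotes constants independent of $\eps$ and $r$.

Let $P^*_t\le P_t$ be defined by killing $x+Y$ when it leaves $C\cap B_{3r_*}(0)$. Let $t\in[\delta^2,2\delta^2]$ and $x\in U$. By monotonicity, $Z^C_t(x)\ge Z^C_t(re)$. Adding $se/\sqrt t$ to $Y_s$ is a shift of $\hat w$ with bounded energy. It turns a path that stays in $C$ into one that stays in $C$ and ends in $C+\sqrt t\,e$. If such a path satisfies $\sup_{s\le t}|Y_s|<r_*$, it is not killed, and by (P3) it ends in $V$. Thus \eqref{eq:CM} gives
\[
P^*_t\one_V(x)\ge c(\eps)\,Z_t^C(re)^{1+\eps}-\hP\Big(\sup_{s\le t}|Y_s|\ge r_*\Big).
\]
The right hand side does not depend on $x$, and its last term has $L_q$-norm at most $Ne^{-c/\delta^2}$. Along a sequence $r\downarrow0$ we have $\|Z^C_t(re)\|_q\ge\pi_q(r)\ge r^{\lambda_q+\eps}$. For small $r$ in this sequence,
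\begin{equation}\label{eq:lower}
\|(P^*_t\one_V,\one_U)\|_q\ge c\,r^{n+\lambda_q+M\eps}.
\end{equation}
The substitution $x'=x+Y_t$ and time reversal show that $(P^*_t\one_U,\one_V)$ has the same law as $(P^*_t\one_V,\one_U)$. So it satisfies \eqref{eq:lower} as well.

On the other hand, by Lemma~\ref{lem:nec} and H\"older's inequality,
\[
\int_{\delta^2}^{2\delta^2}\|(P_t\phi,\varphi)\|_q\,dt\le N\|\phi\|_{X_{\gamma-1}}\|\varpi^{-1}\varphi\|_{L_{p'}}
\]
for both pairs $(q,\gamma)$ and all $\phi,\varphi\ge0$. Take $\phi=\one_V$, $\varphi=\one_U$, and then exchange $U$ and $V$. By \eqref{eq:U} and \eqref{eq:lower},
\[
r^{n+\lambda_q+M\eps}\le N\min\big\{r^{n+1-\theta_F/p},\ r^{\gamma-1+\theta_F/p}\big\}.
\]
Letting $r\downarrow0$ and then $\eps\downarrow0$, we get $p(1-\lambda_q)\le\theta_F\le p(n+1-\gamma+\lambda_q)$.
\end{proof}

We return to the setting of \cite{CKL}.

\begin{corollary}[Polygons]\label{cor:polygon}
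Let $\cO\subset\bR^2$ be a polygon with maximal interior angle $\kappa_0$. Let $L=\Delta$, let $\sigma$ be as in Theorem~\ref{thm:poly}, and let $W$ be the weight \eqref{eq:mixed}.
\begin{enumerate}
\item Suppose that $\sigma\sigma^*\le2\mu I$ with $0\le\mu<1$, and put $q=1+(p-1)\mu$. Then $W$ is admissible if $1+p(1-1/q)<\Theta<p+1$ and
\[
p\Big(1-\frac\pi{q\kappa_0}\Big)<\theta<\min\Big\{p\Big(1+\frac\pi{\kappa_0}\Big),\ 3p-2+\frac{p\pi}{q\kappa_0}\Big\}.
\]
For $\mu=0$ these conditions are also necessary.
\item $W$ is admissible for every $\sigma$ if and only if \eqref{eq:universal} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
On an edge we have $n_F=1$, $\lambda_1=1$ and $\theta_F=\Theta-1$. At a vertex with angle $\kappa$ we have $n_F=2$, $\lambda_1=\pi/\kappa$ and $\theta_F=\theta$. Part (i) now follows from Theorem~\ref{thm:poly} and Lemma~\ref{lem:exponents}(ii).

By Lemma~\ref{lem:exponents}(ii) and (iii), $p\lambda_p>\lambda_1$ for every $\sigma$, and the infimum of $p\lambda_p$ over all $\sigma$ is $\lambda_1$. The intersection of the intervals \eqref{eq:range} is therefore given by
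\[
p-\lambda_1\le\theta_F\le p(n_F+1)-2+\lambda_1,\qquad\theta_F<p(n_F-1+\lambda_1).
\]
This proves (ii).
\end{proof}

\begin{remark}
For $\Theta=2$, Hardy's inequality identifies $X^1_{-1}$ with the space $\mathring K^1_{p,\theta-p}(\cO)$ of \cite{CKL}. Thus \cite[Theorems~5.4 and~5.6]{CKL} follow from the case $\mu=0$, $\Theta=2$ of Corollary~\ref{cor:polygon}(i) and from \eqref{eq:high}. By part (ii), the choice $\Theta=2$ works for every gradient noise only if $p=2$.
\end{remark}

We end with an example in which all the exponents are explicit.

\begin{example}
Let $\cO$ be a cube in $\bR^3$, $L=\Delta$, $\sigma=\sqrt{2\mu}\,I$ with $0<\mu<1$, and $p=2$. For a half-line, the cone in Lemma~\ref{lem:exponents}(i) is a plane angle of opening $\arccos(-\mu)$, as in \cite{Led}. So on a side of the cube $\lambda_2=\lambda:=\pi/(2\arccos(-\mu))$. The coordinates of $Y$ are driven by independent noises, and hence $\lambda_1=n_F$ and $\lambda_2=n_F\lambda$ on every face. The weight \eqref{eq:weight} is admissible if and only if
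\begin{alignat*}{2}
2-2\lambda&<\theta_F<2&\quad&\text{on the sides},\\
2-4\lambda&<\theta_F<6&&\text{on the edges},\\
2-6\lambda&<\theta_F<\min\{10,\ 6+6\lambda\}&&\text{at the vertices}.
\end{alignat*}
Every lower endpoint is larger than for $\sigma=0$. The upper endpoint at the vertices is smaller exactly if $\mu>1/\sqrt2$.

The example also shows that both conditions in Theorem~\ref{thm:general} are needed. Keep admissible exponents at the edges and vertices, and vary those on the sides. By Step~1 of the proof of Theorem~\ref{thm:poly}, \eqref{A} holds for $0<\theta_F<2$, and \eqref{B} holds for $2-2\lambda<\theta_F<2+2\lambda$. Each of these intervals contains values that are not admissible.
\end{example}

\end{document}
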